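\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}
\hypersetup{urlcolor=black, citecolor=black, linkcolor=black}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conventions}[theorem]{Conventions}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
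\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\op}{\operatorname}
\newcommand{\Pic}{\operatorname{Pic}}
\DeclareMathOperator{\End}{\mathcal{E}nd}
\renewcommand{\tilde}{\widetilde}

\title{Flatness of the restricted Hitchin map and Brill--Noether theory of smooth spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the line bundles on a smooth spectral curve $\tilde{C}\subset\Aff(L)$ which have a prescribed direct image on the base curve $C$, where $C$ has genus at least $2$. If $L\otimes K_C^{-1}$ is very ample, we show that all these loci have the expected dimension if and only if $\tilde{C}\to C$ does not factor through an intermediate curve. This holds for every $C$ and in every degree. For $L=K_C$ and $C$ general we show that on every smooth spectral curve of degree $2$ only finitely many line bundles have the same direct image. In any degree and for any $C$ the same is true on a general spectral curve. As a consequence, in each of these cases the dimensions of all Brill--Noether loci $W^r_d(\tilde{C})$ are independent of the spectral curve, and we express them in terms of vector bundles on $C$.
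\end{abstract}

\section{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\geq 2$, a line bundle $L$ of positive degree on $C$ and an integer $n\geq 2$. For a vector bundle $V$ of rank $n$ we put
\begin{equation*}
\cE_V := H^0(C,\End(V)\otimes L),\qquad \cA := \bigoplus_{i=1}^n H^0(C,L^i).
\end{equation*}
The elements of $\cE_V$ are the twisted endomorphisms of $V$. The coefficients of their characteristic polynomials define the \textit{restricted Hitchin map}
\begin{equation*}
h_V:\cE_V\to\cA .
\end{equation*}
A point $\eta=(a_1,\ldots,a_n)$ of $\cA$ gives a polynomial $P_\eta(T)=T^n+a_1T^{n-1}+\ldots+a_n$ and a spectral curve
\begin{equation*}
\tilde{C}=\tilde{C}_\eta:=\{P_\eta(\tau)=0\}\subset\Aff(L),\qquad \psi:\tilde{C}\to C.
\end{equation*}
Here $\tau$ is the tautological section on the total space $\Aff(L)$. Suppose that $\tilde{C}$ is smooth. The Beauville--Narasimhan--Ramanan correspondence \cite{hitchin}, \cite{bnr} identifies the set of $\op{Aut}(V)$-orbits in $h_V^{-1}(\eta)$ with
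\begin{equation*}
U_V(\tilde{C}):=\{M\in\Pic(\tilde{C})\mid \psi_*M\cong V\}.
\end{equation*}
The expected dimension of this locus is therefore
\begin{equation*}
\rho(V):=h^0(\End(V)\otimes L)-h^0(\End(V))+1-\dim\cA .
\end{equation*}
By Riemann--Roch we have $\rho(V)=0$ if $L=K_C$, and
\begin{equation}\label{eq:rho}
\rho(V)=g(\tilde{C})-h^1(\End(V))+h^1(\End(V)\otimes L)\qquad\text{if }\deg L>2g-2.
\end{equation}

\begin{definition}
A spectral curve $\tilde{C}_\eta$ is \textit{good} if it is smooth and, for every vector bundle $V$ of rank $n$, the locus $U_V(\tilde{C}_\eta)$ is empty or of pure dimension $\rho(V)$. For smooth $\tilde{C}_\eta$ this says that every $h_V$ is flat at all points of $h_V^{-1}(\eta)$.
\end{definition}

No stability condition is imposed on $V$. For a single $V$ the condition holds for general $\eta$ by generic flatness. But the bundles on $C$ have moduli, so it is not clear that good curves exist at all.

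\begin{question}\label{question}
Which smooth spectral curves are good?
\end{question}

The question comes from Brill--Noether theory. Since $h^0(M)=h^0(\psi_*M)$, each locus $W^r_d(\tilde{C})$ is a union of sets $U_V(\tilde{C})$. Over $\PP^1$ these sets are the splitting loci, which govern the Brill--Noether theory of general covers \cite{larson}. Nollau \cite{nollau1} and Larson--Vemulapalli \cite{lv} computed their dimensions for a general spectral curve over $\PP^1$, and \cite{lv} determines which of them are nonempty. For a base of higher genus, \cite{nollau1} proposes to derive the Brill--Noether theory of $\tilde{C}$ from that of vector bundles on $C$. It carries this out for pencils on a general spectral curve with $L=K_C$ and $n=2$.

For $L=K_C$ the following is known about the fibers of $h_V$. They are all finite if $V$ is very stable, and for stable $V$ the converse holds \cite{paulypeon}. In rank $2$, Nollau \cite[Theorem C]{nollau2} proves that the fibers over integral spectral curves are finite if $V$ is general in a component of the wobbly divisor. Bundles with many sections lie much deeper in the moduli space, or are unstable, so these results do not reach them.

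We call $\tilde{C}$ \textit{primitive} if $\psi$ is not a composition of two covers of degree greater than $1$. In sections \ref{section:primitive} and \ref{section:imprimitive} we answer Question \ref{question} completely when $L\otimes K_C^{-1}$ is very ample. This includes all $L$ of degree at least $4g-1$, independently of $n$.

\begin{mainthm}\label{thm:A}
Let $C$ be any curve of genus $g\geq2$ and assume that $L\otimes K_C^{-1}$ is very ample. Then a smooth spectral curve is good if and only if it is primitive. In particular, if $n$ is prime, every smooth spectral curve is good.
\end{mainthm}

Hitchin's case $L=K_C$ is the subject of section \ref{section:canonical}. Here $\tilde{C}$ is good exactly when each vector bundle on $C$ is the direct image of only finitely many line bundles.

\begin{mainthm}\label{thm:B}
Let $L=K_C$.
\begin{itemize}
\item[(i)] For every $C$ and every $n$, a general spectral curve is good.
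\item[(ii)] If $C$ is general and $n=2$, every smooth spectral curve is good.
\end{itemize}
\end{mainthm}

Thus on a general curve the fiber of $h_V$ over any quadratic differential with simple zeros is finite, for every stable $V$ of rank $2$. Section \ref{section:examples} shows that the hypotheses are needed. Statement (ii) fails on hyperelliptic curves of genus at least $3$, and it fails on every curve when $n\geq3$. Theorem \ref{thm:A} can fail when $\deg L=4g-2$.

In section \ref{section:bn} we draw the consequences for Brill--Noether theory. We call a family of vector bundles $(V_t)_{t\in S}$ over an irreducible variety \textit{effective} if each isomorphism class occurs in it only finitely often.

\begin{mainthm}\label{thm:C}
Assume that $L\otimes K_C^{-1}$ is very ample or that $L=K_C$. Let $\tilde{C}$ be a good spectral curve.
\begin{itemize}
\item[(i)] For all $r$ and $d$, the locus $W^r_d(\tilde{C})$ has the same dimension as on a general spectral curve. In particular it is empty if and only if it is empty on a general spectral curve.
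\item[(ii)] We have
\begin{equation*}
\dim W^r_d(\tilde{C})=\max\,\bigl(\dim S+\rho(V_t)\bigr).
\end{equation*}
The maximum runs over the effective families $(V_t)_{t\in S}$ of rank $n$ and degree $d-\binom n2\deg L$ on which $\rho(V_t)$ is constant, and whose members satisfy $h^0(V_t)>r$ and have dominant restricted Hitchin map.
\item[(iii)] On the open set of line bundles with stable direct image, $M\mapsto\psi_*M$ is a flat morphism to the moduli space of stable bundles.
\end{itemize}
\end{mainthm}

Under these assumptions $h_V$ is dominant if and only if $V$ has one twisted endomorphism with good spectral curve. In the very ample case, Proposition \ref{prop:gaps} decides this from the Harder--Narasimhan slopes of $V$, unless their largest gap lies between $\deg L-2g+1$ and $\deg L$. We do not claim that a bundle with dominant $h_V$ occurs on each individual good curve.

Here are three instances of the theorems.
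\begin{itemize}
\item Take a double cover of any curve $C$ with at least $8g-2$ branch points, defined by a square root $L$ of its branch divisor. The dimensions of all its loci $W^r_d$ depend only on $C$ and $L$, and not on the position of the branch points. The same holds for smooth cyclic covers $\tau^n=a$ of prime degree with $\deg L\geq4g-1$.
\item Over a general $C$, the dimensions of $W^1_d$ found in \cite{nollau1} for a general spectral curve with $L=K_C$ and $n=2$ are valid for all smooth ones.
\item By \cite[Theorem A]{nollau2}, a stable bundle of rank $2$ on a non-hyperelliptic curve has a $K_C$-twisted endomorphism with smooth spectral curve. So on a general curve of genus at least $3$ its restricted Hitchin map is dominant, as asked in \cite[Question 1.1]{nollau2}.
\end{itemize}
Theorem \ref{thm:C} (i) can be compared with results on K3 surfaces. There the Clifford index is constant on the smooth curves of a linear system \cite{greenlazarsfeld}, and so is $\dim W^r_d$ if the linear system generates the Picard group \cite{bayer}.

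Let us describe the method. A section $s$ of $L\otimes K_C^{-1}$ turns $\tau$ into a logarithmic one-form $\tau/s$ on $\tilde{C}$, hence into an invariant one-form on a generalized Jacobian. In section \ref{section:form} we show that this form vanishes on families of line bundles whose direct image, equipped with flags at the zeros of $s$, is constant. If some $U_V(\tilde{C})$ is too large, this forces a rational linear relation between the periods of $\tau/s$. We exclude such relations by moving $s$ in Theorem \ref{thm:A}, by moving $\eta$ in Theorem \ref{thm:B} (i), and by moving $C$ in Theorem \ref{thm:B} (ii).

Several ingredients have earlier sources. For $L=K_C$ the invariant form is the restriction of the canonical one-form of the moduli space of Higgs bundles \cite{hitchin2}. Its vanishing on cotangent fibers is in the spirit of Hitchin's work on $\CC^\times$-invariant Lagrangians, see \cite[Theorem 3.1]{kv}. The use of a section $s$ and of level structures at its zeros goes back to Markman \cite{markman} and Bottacin \cite{bottacin}. The passage from a vanishing Cauchy integral to relations between branches of an algebraic function is taken from the work on the polynomial moment problem \cite{pry}, \cite{pm}. Schur's theorem on permutation groups is used as in \cite{fried}.

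\section{Preliminaries}

\begin{conventions}
We work over $\CC$. A property holds for a general point if it holds on a dense Zariski open set. The empty set has dimension $-\infty$. We write $\ell=\deg L$. Branch points of a cover are points of its target. The open set of those $\eta\in\cA$ for which $\tilde{C}_\eta$ is smooth is denoted by $\cA^{\op{sm}}$.
\end{conventions}

Let $\tilde{C}=\tilde{C}_\eta$ be smooth. The powers of $\tau$ give $\psi_*\OO_{\tilde{C}}=\bigoplus_{j=0}^{n-1}L^{-j}$. Hence $\tilde{C}$ is connected of genus $n(g-1)+1+\binom n2\ell$, and $\deg\psi_*M=\deg M-\binom n2\ell$. We also get
\begin{equation}\label{eq:sections}
H^0(\tilde{C},\psi^*L^i)=\bigoplus_{j=0}^{i}H^0(C,L^{i-j})\,\tau^j\qquad\text{for }0\leq i<n.
\end{equation}
The cover $\psi$ is ramified, because its discriminant is a section of $L^{n(n-1)}$.

\begin{lemma}\label{lemma:fibers}
The set $U_V(\tilde{C})$ is constructible. If it is nonempty, its dimension is at least $\rho(V)$. The map $h_V$ is flat along $h_V^{-1}(\eta)$ if and only if $\dim U_V(\tilde{C})\leq\rho(V)$, and in that case $U_V(\tilde{C})$ is empty or of pure dimension $\rho(V)$.
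\end{lemma}

\begin{proof}
An element $\phi\in h_V^{-1}(\eta)$ makes $V$ a module over $\psi_*\OO_{\tilde{C}}$, and this module is a line bundle $M_\phi$ on $\tilde{C}$ by \cite[Proposition 3.6]{bnr}. The construction works in families. So $\phi\mapsto M_\phi$ is a morphism $h_V^{-1}(\eta)\to\Pic(\tilde{C})$ with image $U_V(\tilde{C})$. Its nonempty fibers are the orbits of the connected group $\op{Aut}(V)$. They have dimension $h^0(\End(V))-1$, since the stabilizers are $\op{Aut}(M_\phi)=\CC^\times$.

Each component of $h_V^{-1}(\eta)$ is a union of orbits and has dimension at least $\dim\cE_V-\dim\cA$. A morphism of smooth varieties is flat at a point exactly when its fiber has this minimal dimension there. The lemma follows.
\end{proof}

\subsection{Monodromy of smooth spectral curves}

Write $P=P_\eta$ and $\Bbbk=\CC(C)$. After choosing a rational trivialization of $L$ we view $P$ as an irreducible polynomial in $\Bbbk[T]$, so that $\CC(\tilde{C})=\Bbbk(\tau)$. The monodromy group $G\subset S_n$ of $\psi$ is the Galois group of $P$.

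Smoothness enters through the following observation. Let
\begin{equation*}
R(T)=T^k+r_1T^{k-1}+\ldots+r_k,\qquad k<n,
\end{equation*}
be a factor of $P$ over $\Bbbk(\tau)$. Up to sign, the $r_i$ are elementary symmetric functions of some of the roots of $P$. So they are rational sections of $\psi^*L^i$ which are integral over each local ring of $\tilde{C}$, and hence regular. By (\ref{eq:sections}):
\begin{equation}\label{eq:degree}
\text{$r_i$ is a polynomial in $\tau$ of degree at most $i$ with coefficients in $\Bbbk$.}
\end{equation}

\begin{lemma}\label{lemma:imprimitive}
Assume that $\tilde{C}$ is smooth and not primitive. Then $P=P_1\circ Q$, where $Q$ and $P_1$ are monic of degrees $k,m\geq2$ and $Q(0)=0$. The $i$-th coefficient of $Q$ lies in $H^0(L^i)$ and the $i$-th coefficient of $P_1$ lies in $H^0(L^{ki})$.
\end{lemma}

\begin{proof}
Let $\Bbbk'$ be an intermediate field with $[\Bbbk(\tau):\Bbbk']=k\geq2$ and $[\Bbbk':\Bbbk]=m\geq2$. Let $R$ be the minimal polynomial of $\tau$ over $\Bbbk'$. Its coefficients $r_i$ lie in $\Bbbk'$, while $1,\tau,\ldots,\tau^{k-1}$ are linearly independent over $\Bbbk'$. So for $i<k$ the polynomial in (\ref{eq:degree}) is constant, and $r_i\in H^0(C,L^i)$.

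Put $Q=R-r_k$. Then $Q(\tau)=-r_k$ lies in $\Bbbk'$ and is a regular section of $\psi^*L^k$. Let $P_1$ be its characteristic polynomial for the extension $\Bbbk'/\Bbbk$. The coefficients of $P_1$ are regular. The polynomial $P_1\circ Q$ is monic of degree $n$ and vanishes at $\tau$, so it equals $P$.
\end{proof}

Complex polynomials of the form $P_1\circ Q$ depend on $m+k-1<n$ parameters. We conclude:
\begin{equation}\label{eq:generalprimitive}
\begin{array}{c}
\text{a smooth spectral curve is primitive if the value of $P$}\\
\text{at one point of $C$ is a general monic polynomial.}
\end{array}
\end{equation}

\begin{lemma}\label{lemma:irreducible}
Assume that $\tilde{C}$ is smooth and primitive. Then
\begin{equation*}
\QQ^n_0:=\{c\in\QQ^n\mid c_1+\ldots+c_n=0\}
\end{equation*}
is an irreducible representation of $G$ over $\QQ$. The roots $\tau_1,\ldots,\tau_n$ of $P$ satisfy $\sum c_i\tau_i\neq0$ for every nonzero $c\in\QQ^n_0$.
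\end{lemma}

\begin{proof}
If $n$ is prime, the transitive group $G$ contains an $n$-cycle. Its characteristic polynomial on $\QQ^n_0$ is cyclotomic, so $\QQ^n_0$ is irreducible.

For composite $n$ it suffices to show that $G$ is doubly transitive. Let $T'$ be a second variable, and let $G'\subset S_n$ be the Galois group of the normal closure of $\Bbbk(T')$ over $\Bbbk(P(T'))$. A proper intermediate field of this extension would give a decomposition $P=P_1\circ Q$ over $\Bbbk$, by L\"uroth's theorem. Then $\Bbbk(Q(\tau))$ would be a proper intermediate field of $\Bbbk(\tau)/\Bbbk$. Hence $G'$ is primitive. It contains an $n$-cycle, namely a generator of the inertia group at infinity. By Schur's theorem \cite[Theorem 25.3]{wielandt}, a primitive group of composite degree $n$ which contains an $n$-cycle is doubly transitive. Therefore
\begin{equation}\label{eq:difference}
\frac{P(T)-P(T')}{T-T'}
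\end{equation}
is irreducible over $\Bbbk(T')$.

Suppose that $G$ is not doubly transitive. Then $P(T)=(T-\tau)R_1(T)R_2(T)$ with nonconstant monic $R_1,R_2\in\Bbbk(\tau)[T]$. By (\ref{eq:degree}) we can write $R_j(T)=R_j(T,\tau)$, where $R_j(T,T')\in\Bbbk[T,T']$ has total degree $\deg R_j$. The polynomial
\begin{equation*}
(T-T')R_1(T,T')R_2(T,T')-P(T)
\end{equation*}
has total degree at most $n$ and vanishes for $T'=\tau$. So it equals $\lambda P(T')$ with $\lambda\in\Bbbk$, and setting $T=T'$ gives $\lambda=-1$. This contradicts the irreducibility of (\ref{eq:difference}).

Finally, the vectors $c\in\QQ^n_0$ with $\sum c_i\tau_i=0$ form a subrepresentation. It is proper because $\tau_1\neq\tau_2$, so it is zero.
\end{proof}

\section{The tautological one-form}\label{section:form}

In this section we prove a criterion for a smooth spectral curve $\tilde{C}=\tilde{C}_\eta$ to be good. A nonzero section $s\in H^0(L\otimes K_C^{-1})$ is \textit{admissible} if its divisor $D$ is reduced and contains no branch point of $\psi$. We allow $D=\emptyset$, which is the case $L=K_C$. Put $\Delta=\psi^{-1}(D)$ and
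\begin{equation*}
\theta_s:=\tau/\psi^*s\in H^0(\psi^*(K_C(D)))\subset H^0(K_{\tilde{C}}(\Delta)).
\end{equation*}
We consider the periods of $\theta_s$ on
\begin{equation*}
H_s:=\ker\left(\psi_*:H_1(\tilde{C}\setminus\Delta,\QQ)\to H_1(C\setminus D,\QQ)\right).
\end{equation*}

\begin{proposition}\label{prop:criterion}
Assume that there is an admissible $s$ such that $\int_\gamma\theta_s\neq0$ for every nonzero $\gamma\in H_s$. Then $\tilde{C}$ is good.
\end{proposition}

We first set up the proof. Let $\Pic(\tilde{C},\Delta)$ be the group of line bundles with a trivialization along $\Delta$. Its identity component is the generalized Jacobian
\begin{equation}\label{eq:jacobian}
H^0(K_{\tilde{C}}(\Delta))^\vee/H_1(\tilde{C}\setminus\Delta,\ZZ),
\end{equation}
which is an extension of the Jacobian by a torus \cite[Chapter V]{serre}. Its tangent space is $H^1(\OO_{\tilde{C}}(-\Delta))$. A form $\vartheta\in H^0(K_{\tilde{C}}(\Delta))$ defines a translation invariant form on $\Pic(\tilde{C},\Delta)$ with the same periods, and we denote it by $\vartheta$ too. Up to a universal constant, its value on a tangent vector is given by Serre duality.

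Let $V$ be a vector bundle of rank $n$, and choose a full flag $F_{x,1}\subset\ldots\subset F_{x,n}=V_{|x}$ for each $x\in D$. Let $\cP\subset\End(V)$ be the sheaf of endomorphisms preserving these flags. Let $\cN\subset\cP$ be the sheaf of those which map each $F_{x,j}$ into $F_{x,j-1}$. We put
\begin{equation*}
\cE_{V,F}:=H^0(\cP\otimes L)\subset\cE_V .
\end{equation*}
We also fix a basis vector in each quotient $F_{x,j}/F_{x,j-1}$.

Take $\phi\in h_V^{-1}(\eta)\cap\cE_{V,F}$. At $x\in D$ its eigenvalues are distinct, and its eigenlines are the fibers of $M_\phi$ at the points over $x$. Each eigenline projects isomorphically to exactly one quotient $F_{x,j}/F_{x,j-1}$. So the chosen basis vectors trivialize $M_\phi$ along $\Delta$. We obtain a morphism
\begin{equation*}
\beta:h_V^{-1}(\eta)\cap\cE_{V,F}\to\Pic(\tilde{C},\Delta).
\end{equation*}

\begin{lemma}\label{lemma:vanishing}
Let $\Sigma\to h_V^{-1}(\eta)\cap\cE_{V,F}$ be a morphism from a smooth connected algebraic curve. Then the image of the induced map $H_1(\Sigma,\QQ)\to H_1(\tilde{C}\setminus\Delta,\QQ)$ is contained in $H_s$, and all periods of $\theta_s$ on this image vanish.
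\end{lemma}

\begin{proof}
Let $\vartheta$ be either $\theta_s$ or $\psi^*\omega$ with $\omega\in H^0(K_C(D))$. We claim that the invariant form $\vartheta$ pulls back to zero on $\Sigma$. This proves the lemma, because $H_1(C\setminus D,\QQ)$ embeds in $H^0(K_C(D))^\vee$.

Consider a tangent vector $\op{Spec}\CC[\varepsilon]\to\Sigma$ at a point with image $\phi$. It gives a line bundle $\cM$ on $\tilde{C}[\varepsilon]$, trivialized along $\Delta$, with $\psi_*\cM=V[\varepsilon]$. Choose an open cover $(U_a)$ of $C$ and generators $e_a$ of $\cM$ over $\psi^{-1}(U_a)$ which agree with the trivialization along $\Delta$. Write
\begin{equation*}
e_a=u_{ab}(1+\varepsilon\alpha_{ab})e_b
\end{equation*}
with $u_{ab}$ and $\alpha_{ab}$ independent of $\varepsilon$. The cocycle $(\alpha_{ab})$ takes values in $\OO_{\tilde{C}}(-\Delta)$, and it represents the image of our tangent vector under $\beta$.

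The generator $e_a$ defines an isomorphism $\iota_a:\psi_*\OO_{\tilde{C}}[\varepsilon]\to V[\varepsilon]$ over $U_a$. Write $\iota_a=(1+\varepsilon X_a)\iota_a^0$, where $\iota^0_a$ is independent of $\varepsilon$ and $X_a$ is a section of $\End(V)$ on $U_a$. Then $X_a-X_b$ is multiplication by $\alpha_{ab}$ on $V=\psi_*M_\phi$. At $x\in D$ the map $\iota_a$ sends the characteristic function of a point over $x$ to a vector in some $F_{x,j}[\varepsilon]$ which lifts the fixed basis vector of $F_{x,j}/F_{x,j-1}$. Hence $X_a$ is a section of $\cN$.

Multiplication by $\vartheta$ acts on $V$ as $\Phi=\phi/s$ or as $\Phi=\omega\cdot\op{id}$. In both cases $\Phi$ is a section of $\cP\otimes K_C(D)$. The residue of $X_a\Phi$ at a point of $D$ is nilpotent, so $\op{tr}(X_a\Phi)$ is a regular one-form on $U_a$. For the trace map $\op{Tr}_\psi:\psi_*K_{\tilde{C}}\to K_C$ we find
\begin{equation*}
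\op{Tr}_\psi(\alpha_{ab}\vartheta)=\op{tr}(X_a\Phi)-\op{tr}(X_b\Phi).
\end{equation*}
This is a coboundary. Since $\op{Tr}_\psi$ induces an isomorphism $H^1(K_{\tilde{C}})\cong H^1(K_C)$, the Serre pairing of $(\alpha_{ab})$ with $\vartheta$ is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Take any $V$ and any $\phi\in h_V^{-1}(\eta)$. Choose flags at the points of $D$ which are preserved by $\phi$.

We first show that $\beta$ is constant on each irreducible component of $h_V^{-1}(\eta)\cap\cE_{V,F}$. It is enough to check this on a curve $\Sigma$ as in Lemma \ref{lemma:vanishing}. By that lemma and our assumption, the map $\Sigma\to\Pic(\tilde{C},\Delta)$ is zero on $H_1$. Its composition with the projection to $\Pic(\tilde{C})$ extends to the smooth completion of $\Sigma$ and is zero on $H_1$, so it is constant. Hence $\Sigma$ maps to a translate of a torus. This map is given by units on $\Sigma$ whose order at each puncture is zero, so it is constant as well.

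Next we bound the dimension of such a component. Assume that $D\neq\emptyset$. Two points with the same image under $\beta$ are conjugate by an automorphism of $V$ which preserves the flags and acts trivially on their quotients. Such an automorphism lies in $\op{id}+H^0(\cN)$, so the component has dimension at most $h^0(\cN)$. The trace pairing gives $\cN^\vee\cong\cP(D)$, and therefore $\dim\cE_{V,F}=h^1(\cN)$. Since $\ell=2g-2+\deg D$, Riemann--Roch gives
\begin{equation*}
h^1(\cN)-h^0(\cN)=n^2(g-1)+\binom{n+1}{2}\deg D=\sum_{i=1}^n(i\ell-g+1)=\dim\cA .
\end{equation*}
We have shown
\begin{equation}\label{eq:slice}
\dim\left(h_V^{-1}(\eta)\cap\cE_{V,F}\right)\leq\dim\cE_{V,F}-\dim\cA .
\end{equation}
If $D=\emptyset$, then $\cE_{V,F}=\cE_V$ has dimension $h^0(\End(V))+n^2(g-1)$, and $\dim\cA=n^2(g-1)+1$. Each component is now an orbit of dimension $h^0(\End(V))-1$, so (\ref{eq:slice}) holds again.

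The linear subspace $\cE_{V,F}$ passes through $\phi$. Intersecting with it lowers the local dimension at $\phi$ by at most its codimension. So (\ref{eq:slice}) implies $\dim_\phi h_V^{-1}(\eta)\leq\dim\cE_V-\dim\cA$, and $h_V$ is flat at $\phi$.
\end{proof}

\section{Primitive spectral curves}\label{section:primitive}

We now prove that primitive curves are good, which is one half of Theorem \ref{thm:A}. By Proposition \ref{prop:criterion} it suffices to show the following. The spectral curve stays fixed throughout, and only the section $s$ moves.

\begin{proposition}\label{prop:periods}
Assume that $L\otimes K_C^{-1}$ is very ample and that $\tilde{C}$ is smooth and primitive. Then there is an admissible $s$ such that $\int_\gamma\theta_s\neq0$ for every nonzero $\gamma\in H_s$.
\end{proposition}

We will find $s$ in a pencil. Fix a branch point $b$ of $\psi$. The line bundle $L\otimes K_C^{-1}(-b)$ is globally generated. So there is $s_1\in H^0(L\otimes K_C^{-1})$ whose divisor is reduced, contains $b$ and contains no other branch point. Choose an admissible section $s_0$ which has no zero in common with $s_1$, and put
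\begin{equation*}
f:=s_1/s_0:C\to\PP^1,\qquad \tilde{f}:=f\circ\psi,\qquad w:=\theta_{s_0}/d\tilde{f}\in\CC(\tilde{C}).
\end{equation*}
The map $\tilde{f}$ is unramified over $\infty$. Let $B\subset\CC$ be its set of branch points.

For $z\in\CC\setminus B$ and $p\in\tilde{f}^{-1}(z)$, let $w_p$ be the germ of $w$ at $p$, viewed as a holomorphic germ at $z$. A \textit{relation at $z$} is a vector $c=(c_p)\in\QQ^{\tilde{f}^{-1}(z)}$ such that
\begin{equation*}
\sum_{p\in\psi^{-1}(x)}c_p=0\quad\text{for all }x\in f^{-1}(z),\qquad\text{and}\qquad\sum_{p\in\tilde{f}^{-1}(z)}c_pw_p=0\quad\text{as a germ.}
\end{equation*}

\begin{lemma}\label{lemma:relations}
Every relation is zero.
\end{lemma}

\begin{proof}
Relations form a vector space, and transport along a path in $\CC\setminus B$ takes relations to relations. Suppose that $c$ is a nonzero relation at $z$. Choose $x\in f^{-1}(z)$ such that the restriction $c_x$ of $c$ to $\psi^{-1}(x)$ is nonzero. Let $C^0=f^{-1}(\CC\setminus B)$ and fix a point $x'\in C^0$ close to $b$.

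The group $\pi_1(C^0)$ surjects onto $G$. By Lemma \ref{lemma:irreducible}, the transports of $c_x$ along the paths in $C^0$ from $x$ to $x'$ span the space of vectors on $\psi^{-1}(x')$ with sum zero. The local monodromy $\sigma$ of $\psi$ at $b$ acts nontrivially on this space. So we can choose a path for which the transport of $c_x$ is not fixed by $\sigma$. Transporting $c$ along the image of this path under $f$, we obtain a relation $c'$ at $f(x')$ with $\sigma c'_{x'}\neq c'_{x'}$.

Now move $c'$ once along a small circle around $f(b)=0$, and call the result $c''$. The map $f$ is unramified over $0$, and $b$ is the only branch point of $\psi$ in $f^{-1}(0)$. So this circle acts by $\sigma$ on $\psi^{-1}(x')$ and fixes all other points of the fiber. Hence $c''-c'$ is a nonzero relation supported on $\psi^{-1}(x')$. For $p\in\psi^{-1}(x')$ the germs $w_p$ are the roots of $P$, all divided by the same nonzero germ $s_0\,df$. This contradicts the last assertion of Lemma \ref{lemma:irreducible}.
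\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:periods}]
Choose a simple polygonal arc $\Gamma\subset\CC$ whose set of vertices contains $B$. For $t\in\CC\setminus\Gamma$ the section $s^t:=s_1-ts_0$ is admissible, with divisor $f^{-1}(t)$.

The complement $\PP^1\setminus\Gamma$ is a disc over which $f$ and $\tilde{f}$ are unramified. So $\tilde{C}$ is obtained from the graph $\tilde{f}^{-1}(\Gamma)$ by attaching discs, each containing one point of $\tilde{f}^{-1}(t)$. The same holds for $C$ and $f$. The inclusions
\begin{equation*}
\tilde{f}^{-1}(\Gamma)\subset\tilde{C}\setminus\tilde{f}^{-1}(t),\qquad f^{-1}(\Gamma)\subset C\setminus f^{-1}(t)
\end{equation*}
are therefore homotopy equivalences. They identify all the spaces $H_{s^t}$ with the space $H$ of rational $1$-cycles $\gamma$ on the graph $\tilde{f}^{-1}(\Gamma)$ for which the chain $\psi_*\gamma$ is zero. For $\gamma\in H$ the period
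\begin{equation*}
I_\gamma(t):=\int_\gamma\theta_{s^t}=\int_\gamma\frac{\theta_{s_0}}{\tilde{f}-t}
\end{equation*}
is a holomorphic function on the connected open set $\CC\setminus\Gamma$.

We claim that $I_\gamma$ is not identically zero if $\gamma\neq0$. Orient $\Gamma$, and give each edge of $\tilde{f}^{-1}(\Gamma)$ the induced orientation. For $z$ in the interior of an edge of $\Gamma$ and $p\in\tilde{f}^{-1}(z)$, let $c_p$ be the coefficient in $\gamma$ of the edge through $p$. Then
\begin{equation*}
I_\gamma(t)=\int_\Gamma\frac{\sum_{p\in\tilde{f}^{-1}(z)}c_pw_p(z)}{z-t}\,dz .
\end{equation*}
By the Sokhotski--Plemelj formula, the boundary values of $I_\gamma$ on the two sides of the edge at $z$ differ by $2\pi i\sum c_pw_p(z)$. If $I_\gamma\equiv0$, this sum vanishes along the edge, hence as a germ. The sums of the $c_p$ over the fibers of $\psi$ vanish because $\psi_*\gamma=0$. So $(c_p)$ is a relation, and it is zero by Lemma \ref{lemma:relations}. This holds for all edges, so $\gamma=0$.

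The set $H$ is countable, and for $\gamma\neq0$ the function $I_\gamma$ has at most countably many zeros. Take $s=s^t$ with $t$ outside all these zeros.
\end{proof}

\section{Imprimitive spectral curves}\label{section:imprimitive}

To finish the proof of Theorem \ref{thm:A} we show that the line bundles pulled back from an intermediate curve make some $U_V(\tilde{C})$ too large.

\begin{proposition}
Assume that $\ell\geq2g$, as is the case when $L\otimes K_C^{-1}$ is very ample. If $\tilde{C}$ is smooth and not primitive, then it is not good.
\end{proposition}

\begin{proof}
Write $P=P_1\circ Q$ as in Lemma \ref{lemma:imprimitive}. The polynomial $P_1$ defines a spectral curve $\pi:Y\to C$ of degree $m$ in $\Aff(L^k)$. The curve $\tilde{C}$ is the preimage of $Y$ under the finite flat map $Q:\Aff(L)\to\Aff(L^k)$. So we have a faithfully flat map $q:\tilde{C}\to Y$, and $Y$ is smooth. Moreover $q_*\OO_{\tilde{C}}=\bigoplus_{i=0}^{k-1}\pi^*L^{-i}$. For a vector bundle $E$ of rank $m$ on $C$ put
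\begin{equation*}
V:=E\otimes\bigoplus_{i=0}^{k-1}L^{-i}.
\end{equation*}
By the projection formula, $q^*$ maps $U_E(Y)$ into $U_V(\tilde{C})$, and $q^*$ has finite fibers. Let $\cA'$ and $\rho'$ be the analogues of $\cA$ and $\rho$ for $L^k$ and rank $m$. By Lemma \ref{lemma:fibers} it suffices to find $E$ with $U_E(Y)\neq\emptyset$ and $\rho'(E)>\rho(V)$.

Put $b_j=h^0(\End(E)\otimes L^j)$. We have $\rho'(E)=b_k-b_0+1-\dim\cA'$, and
\begin{align*}
h^0(\End(V)\otimes L)-h^0(\End(V))&=b_k-b_0+\sum_{j=1}^{k-1}(b_j-b_{-j}),\\
\dim\cA-\dim\cA'&=\sum_{j=1}^{k-1}\left(m^2j\ell-m(g-1)\right),\\
b_j&=m^2(j\ell-g+1)+h^0(\End(E)\otimes K_C\otimes L^{-j}).
\end{align*}
Together these give
\begin{equation}\label{eq:excess}
\rho'(E)-\rho(V)=\sum_{j=1}^{k-1}\left(\binom m2(2g-2)-\delta_j\right),
\end{equation}
where $\delta_j:=h^0(\End(E)\otimes K_C\otimes L^{-j})-h^0(\End(E)\otimes L^{-j})$.

We now choose $E$. Let $Z\subset Y$ consist of $k\ell-2g+1$ points lying in distinct unramified fibers of $\pi$, and put $E=\pi_*\OO_Y(Z)$. The subsheaf $\bigoplus_{i=0}^{m-2}L^{-ki}$ of $\pi_*\OO_Y$ is still a subbundle of $E$, because a nonzero polynomial of degree at most $m-2$ cannot vanish at $m-1$ points of a fiber. The quotient is a line bundle of degree $-k(m-2)\ell-(2g-1)$, so the extension splits. Thus $E=E_1\oplus\ldots\oplus E_m$ is a sum of line bundles of strictly decreasing degrees, and $\deg E_{m-1}-\deg E_m=2g-1$.

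Consider the contribution of the summand $E_i\otimes E_{i'}^{-1}$ to $\delta_j$. For $i\geq i'$ it is zero for degree reasons. For each of the $\binom m2$ pairs $i<i'$ it is at most $2g-2$, because $K_C$ is effective. For the pair $(m-1,m)$ the line bundle $E_{m-1}\otimes E_m^{-1}\otimes K_C\otimes L^{-j}$ has degree at most $2g-3$, so it has at most $g-1<2g-2$ sections. Hence $\delta_j<\binom m2(2g-2)$, and (\ref{eq:excess}) is positive.
\end{proof}

\section{The canonical twist}\label{section:canonical}

In this section $L=K_C$. We take $s=1$, so that $D=\emptyset$ and $\theta:=\theta_s$ is the restriction to $\tilde{C}$ of the canonical one-form on $\Aff(K_C)$. The arguments with periods give information outside a set of measure zero. The next lemma converts this into a statement about Zariski open sets.

\begin{lemma}\label{lemma:constructible}
Consider an algebraic family of curves $C$ together with smooth spectral curves $\tilde{C}\subset\Aff(K_C)$, parametrized by a variety $S$. The set of points of $S$ at which $\tilde{C}$ is not good is constructible.
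\end{lemma}

\begin{proof}
The curve $\tilde{C}$ fails to be good exactly when some $U_V(\tilde{C})$ is infinite. After twisting by line bundles from $C$ we only have to consider line bundles of degree $0\leq d<n$ on $\tilde{C}$. Replacing $S$ by an \'etale cover, we may assume that the relative Picard variety $J^d\to S$ has a Poincar\'e bundle. The pairs of line bundles with isomorphic direct images form a constructible subset $R\subset J^d\times_SJ^d$, since $R$ is the image of a scheme of isomorphisms, which is of finite type. The points of $J^d$ over which $R$ has an infinite fiber form a constructible set, and so does their image in $S$.
\end{proof}

We need the standard formula for the variation of $\theta$ when $C$ is fixed. Let $\dot\eta=(\dot a_1,\ldots,\dot a_n)$ be a tangent vector to $\cA^{\op{sm}}$. Differentiating $P_\eta(\tau)=0$ along a cycle $\gamma$ which avoids the ramification points gives
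\begin{equation}\label{eq:variation}
\partial_{\dot\eta}\int_\gamma\theta=\int_\gamma\omega_{\dot\eta},\qquad\omega_{\dot\eta}:=-\frac{\dot a_1\tau^{n-1}+\ldots+\dot a_n}{P'_\eta(\tau)} .
\end{equation}
The divisor of $P'_\eta(\tau)$ is the ramification divisor, so $\omega_{\dot\eta}$ is a holomorphic one-form on $\tilde{C}$. The map $\dot\eta\mapsto\omega_{\dot\eta}$ is injective. It is an isomorphism $\cA\to H^0(K_{\tilde{C}})$, because both spaces have dimension $n^2(g-1)+1$.

\begin{proof}[Proof of Theorem \ref{thm:B} (i)]
The set $\cA^{\op{sm}}$ is nonempty by Bertini's theorem. Over a ball $\Omega\subset\cA^{\op{sm}}$ we identify the groups $H_1(\tilde{C}_\eta,\QQ)$. A nonzero class $\gamma$ has a nonzero period on some holomorphic form. So by (\ref{eq:variation}) the holomorphic function $\int_\gamma\theta$ on $\Omega$ is not constant. By Proposition \ref{prop:criterion}, the points of $\Omega$ which are not good lie in a countable union of proper analytic subsets. By Lemma \ref{lemma:constructible} the points of $\cA^{\op{sm}}$ which are not good are therefore not Zariski dense.
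\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} (ii)]
Adding $\omega\cdot\op{id}$ with $\omega\in H^0(K_C)$ to all twisted endomorphisms, we may assume that $\tilde{C}$ is given by $\tau^2=q$. Here $q$ is a quadratic differential with simple zeros. Let $\cM_g[3]$ be the fine moduli space of curves with a level $3$ structure. Let $\pi:\cQ\to\cM_g[3]$ be the smooth variety of such pairs $(C,q)$. By Lemma \ref{lemma:constructible} it suffices to show that the pairs which are not good have an image of measure zero in $\cM_g[3]$. We may check this on a ball $\Omega\subset\cQ$.

Over $\Omega$ we identify the spaces $H=\ker(H_1(\tilde{C},\QQ)\to H_1(C,\QQ))$, which have dimension $6g-6$. We use the classical fact that the periods of $\theta=\sqrt q$ are local coordinates on $\cQ$, see \cite{douadyhubbard}, \cite{veech}. This means that
\begin{equation*}
\Pi:\Omega\to\op{Hom}(H,\CC),\qquad(C,q)\mapsto\Bigl(\gamma\mapsto\int_\gamma\theta\Bigr)
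\end{equation*}
is a local biholomorphism. For each of the countably many nonzero subspaces $N\subset H$, the set $\Omega_N:=\Pi^{-1}(N^\perp)$ is thus a complex submanifold. We show that a pair $(C,q)\in\Omega$ which is not good is a critical point of $\pi_{|\Omega_N}$ for some $N$. Sard's theorem then finishes the proof.

Choose $V$ such that $U_V(\tilde{C})$ is infinite. Then some smooth connected curve $\Sigma$ maps to the fiber of $h_V$ in such a way that the induced map $\Sigma\to\Pic(\tilde{C})$ is not constant. A translate of its image generates a nonzero abelian subvariety $A$ of the Jacobian, and the image of $H_1(\Sigma,\QQ)$ is $N:=H_1(A,\QQ)$. By Lemma \ref{lemma:vanishing} we have $N\subset H$ and $(C,q)\in\Omega_N$.

Suppose that $\pi_{|\Omega_N}$ is a submersion at $(C,q)$. Then the tangent space of $\Omega$ is spanned by the tangent space of $\Omega_N$ and by $\ker d\pi$. The isomorphism $d\Pi$ maps the first space to $N^\perp$. By (\ref{eq:variation}) it maps the second one to periods of holomorphic forms. Hence integration
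\begin{equation*}
H^0(K_{\tilde{C}})\to\op{Hom}(N,\CC)
\end{equation*}
is surjective. But this map factors through $H^0(A,\Omega^1_A)$, whose dimension is $\frac12\dim N$. This is a contradiction.
\end{proof}

\section{Brill--Noether loci}\label{section:bn}

Throughout this section $L\otimes K_C^{-1}$ is very ample or $L=K_C$. In both cases a general spectral curve is good. In the first case $L$ is globally generated, so this follows from Bertini's theorem, (\ref{eq:generalprimitive}) and Theorem \ref{thm:A}. In the second case it is Theorem \ref{thm:B} (i). A morphism of irreducible varieties which is flat at one point is dominant. Hence:
\begin{equation}\label{eq:dominant}
\text{$h_V$ is dominant}\iff\text{$U_V(\tilde{C})\neq\emptyset$ for some good $\tilde{C}$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\tilde{C}=\tilde{C}_\eta$ be good.

(i) The loci $W^r_d$ form a closed subset $\cW$ of the relative Picard variety over $\cA^{\op{sm}}$. Let $w$ be the dimension of its general fiber. Since $\cW$ is proper over $\cA^{\op{sm}}$, we have $\dim W^r_d(\tilde{C})\geq w$.

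For the opposite inequality, let $B\subset\cA^{\op{sm}}$ be an open neighbourhood of $\eta$ in a general line through $\eta$. We take it so small that all fibers of $\cW$ over $B\setminus\{\eta\}$ have dimension $w$. Let $M\in W^r_d(\tilde{C})$ correspond to $(V,\phi)$. The map $h_V^{-1}(B)\to B$ is flat at $\phi$, so $\phi$ lies on a component of $h_V^{-1}(B)$ which dominates $B$. All line bundles obtained from this component have direct image $V$, and so they lie in $\cW$. Therefore $M$ lies on a component of $\cW_{|B}$ which dominates $B$. Such a component has dimension at most $w+1$, and its fiber over $\eta$ has dimension at most $w$. Since $M$ was arbitrary, $\dim W^r_d(\tilde{C})\leq w$.

(ii) Take a family $(V_t)_{t\in S}$ as in the statement. After shrinking $S$, the number $e=h^0(\End(V_t))$ is constant and the spaces $\cE_{V_t}$ form a vector bundle $\cE_S$ on $S$. Its total space dominates $\cA$. The fiber over a general $\eta'$ has dimension $\dim\cE_S-\dim\cA$, and it maps to $W^r_d(\tilde{C}_{\eta'})$. The nonempty fibers of this map are finite unions of orbits of dimension $e-1$, because the family is effective. Hence $w\geq\dim S+\rho(V_t)$.

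Conversely, assume that $W^r_d(\tilde{C})$ is nonempty. Let $Y$ be a dense open subset of a component of dimension $w$ on which $\rho(\psi_*M)$ has a constant value $\rho$. Put $c=\min(\rho,w)$. Since $\tilde{C}$ is good, the sets $Y_M:=Y\cap U_{\psi_*M}(\tilde{C})$ with $M\in Y$ have dimension at most $c$. Embed $Y$ in a projective space. Consider the irreducible variety of pairs $(M,\Lambda)$, where $\Lambda$ is a linear subspace of codimension $c$ and $M\in Y\cap\Lambda$. The pairs for which $Y_M\cap\Lambda$ is finite form a constructible subset. It is dense in the fiber over each $M$, so it contains a dense open set. Let $S$ be a component of the fiber of this open set over a general $\Lambda$. Then $\dim S=w-c$, and the direct image of a Poincar\'e bundle is an effective family on $S$. Its members have dominant restricted Hitchin map by (\ref{eq:dominant}), and $\dim S+\rho\geq w$.

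(iii) For stable $V$ we have $\rho(V)=g(\tilde{C})-(n^2(g-1)+1)$. This is clear for $L=K_C$. In the other case it follows from (\ref{eq:rho}), since $\End(V)\otimes L$ is semistable of slope greater than $2g-2$. So we have a morphism of smooth varieties whose nonempty fibers have the minimal possible dimension, and it is flat.
\end{proof}

\begin{remark}
The proof of (i) only uses that $W^r_d$ is defined by a closed condition on $\psi_*M$. It applies equally to the twisted loci $\{M\mid h^0(M\otimes\psi^*E)>r\}$ for a vector bundle $E$ on $C$, and to the loci where the Harder--Narasimhan polygon of $\psi_*M$ lies on or above a given polygon.
\end{remark}

We end this section with a numerical test for the dominance condition in Theorem \ref{thm:C} (ii). It is a higher genus counterpart of the existence criterion of \cite{lv}. Let $V_1\subset\ldots\subset V_k=V$ be the Harder--Narasimhan filtration, with slopes $\mu_1>\ldots>\mu_k$. Put $\op{gap}(V)=\max_i(\mu_i-\mu_{i+1})$, and $\op{gap}(V)=0$ if $V$ is semistable.

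\begin{proposition}\label{prop:gaps}
Assume that $L\otimes K_C^{-1}$ is very ample. If $\op{gap}(V)>\ell$, then $U_V(\tilde{C})$ is empty for every smooth spectral curve. If $\op{gap}(V)<\ell-2g+1$, then $h_V$ is dominant.
\end{proposition}

\begin{proof}
If $\mu_i-\mu_{i+1}>\ell$, then $\op{Hom}(V_i,V/V_i\otimes L)=0$. So every twisted endomorphism preserves $V_i$, and its characteristic polynomial is reducible.

Now let $\op{gap}(V)<\ell-2g+1$. Let $\cH\subset\End(V)$ be the subbundle of endomorphisms which map each $V_i$ into $V_{i+1}$, where $V_{k+1}=V$. The bundle $\cH\otimes L$ is an iterated extension of semistable bundles of slope greater than $2g-1$, so it is globally generated. We show that a general $\phi\in H^0(\cH\otimes L)$ has a smooth primitive spectral curve. By Theorem \ref{thm:A} and (\ref{eq:dominant}) this suffices. In a basis adapted to the filtration, a fiber $H$ of $\cH$ contains all companion matrices. So by (\ref{eq:generalprimitive}) only smoothness has to be checked.

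The map
\begin{equation*}
H^0(\cH\otimes L)\times\Aff(L)\to\Aff(\cH\otimes L),\qquad(\phi,(x,\lambda))\mapsto\phi(x)-\lambda\cdot\op{id}
\end{equation*}
is a surjection of vector bundles on $C$, hence smooth. The universal spectral curve is the preimage of the hypersurface $\det=0$. We claim that the singular locus of the scheme $\{\det=0\}\subset H$ has codimension at least $3$ in $H$. Since $\Aff(L)$ is a surface, the singular locus of the universal curve then does not dominate $H^0(\cH\otimes L)$, and generic smoothness applies.

Let $E_i$ be the fiber of $V_i$ and $n_i=\dim E_i$. A singular point $X\in H$ is of one of two types.

\textit{Case: $X$ has corank at least $2$.} Choose a plane in $\ker X$. Let $a$ be minimal such that the plane meets $E_a$ nontrivially, and $b$ minimal such that it lies in $E_b$. Planes with given $a$ and $b$ depend on at most $(n_a-1)+(n_b-2)$ parameters. Extending a basis of the plane to a basis adapted to the filtration, we see that vanishing on the plane imposes $n_{a+1}+n_{b+1}$ independent conditions on $H$. This gives codimension at least $3$.

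\textit{Case: $X$ has corank $1$.} Its adjugate is $v\otimes u$, with a vector $v$ and a linear form $u$ such that $Xv=0$ and $uX=0$. The differential of $\det_{|H}$ vanishes at $X$, so $u(Hv)=0$. Let $a$ be minimal with $v\in E_a$, and $b$ maximal with $u(E_b)=0$. Since $Hv=E_{a+1}$, we have $a<b<k$. Such pairs $([v],[u])$ depend on $(n_a-1)+(n-n_b-1)$ parameters. Choose an adapted basis which contains $v$ and whose dual basis contains $u$. The equations $Xv=0$ and $uX=0$ say that a column with $n_{a+1}$ free entries and a row with $n-n_{b-1}$ free entries vanish. They have no free entry in common, because $a<b$. This gives codimension at least $4$.
\end{proof}

\section{Examples}\label{section:examples}

One construction shows that the hypotheses of Theorems \ref{thm:A} and \ref{thm:B} cannot simply be dropped. Let $f:C\to\PP^1$ be a cover and $L=f^*\OO(k)$ with $k\geq1$. Choose a smooth spectral curve $Y\to\PP^1$ of degree $n$ in $\Aff(\OO(k))$ which has no branch point in common with $f$. Then
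\begin{equation*}
\tilde{C}:=C\times_{\PP^1}Y\subset\Aff(L)
\end{equation*}
is a smooth spectral curve. A general line bundle of degree $g(Y)-1$ on $Y$ has no cohomology, so its direct image on $\PP^1$ is $\OO(-1)^{\oplus n}$. By flat base change, its pullback to $\tilde{C}$ has direct image $V:=f^*\OO(-1)^{\oplus n}$. Hence
\begin{equation}\label{eq:example}
\dim U_V(\tilde{C})\geq g(Y)=\binom n2k-n+1 .
\end{equation}
\begin{itemize}
\item[(1)] Let $C$ be arbitrary and let $f$ be given by a base point free pencil in $|K_C|$. Take $k=1$, so that $L=K_C$. For $n\geq3$ the bound (\ref{eq:example}) is positive, while $\rho(V)=0$. So Theorem \ref{thm:B} (ii) is false in every degree $n\geq3$ and on every curve.
\item[(2)] Let $f$ be a hyperelliptic cover with $g\geq3$. Take $n=2$ and $k=g-1$, so that $L=K_C$. Then $\dim U_V(\tilde{C})\geq g-2>0$. So Theorem \ref{thm:B} (ii) needs an assumption on $C$.
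\item[(3)] Let $f$ be a hyperelliptic cover, and take $n=2$ and $k=2g-1$. Then $\deg L=4g-2$, and $L\otimes K_C^{-1}=f^*\OO(g)$ is globally generated but not very ample. The curve $\tilde{C}$ is primitive, but (\ref{eq:rho}) and (\ref{eq:example}) give
\begin{equation*}
\dim U_V(\tilde{C})\geq2g-2>2g-3=\rho(V).
\end{equation*}
So the bound $\deg L\geq4g-1$ for Theorem \ref{thm:A} is optimal in every genus.
\end{itemize}

\end{document}
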